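# Nonuniform dependence in periodic gas dynamics from the uniform boundedness principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keyfitz and Tığlay showed that the solution map of the compressible Euler equations on $\mathbb T^2$ is not uniformly continuous in $H^s$, $s>2$. We give a three-paragraph proof that works on every ball of data, and separately for the density and the pressure. It uses local existence and uniqueness, Galilean invariance and the uniform boundedness principle. It needs no special or approximate solutions and no estimates for solutions.

## 1. The theorem and previous work

Fix $\gamma>1$ and a real number $s>2$. On $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, the equations of ideal gas dynamics for $U=(\rho,u,v,h)$ are

$$
D\rho+\rho\operatorname{div}\mathbf u=0,\qquad
D\mathbf u+\nabla h+\frac h\rho\nabla\rho=0,\qquad
Dh+(\gamma-1)h\operatorname{div}\mathbf u=0. \tag{1}
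$$

Here $\mathbf u=(u,v)$, $D=\partial_t+u\partial_x+v\partial_y$, and the pressure is $p=\rho h$. On $H^s=H^s(\mathbb T^2)$ we use the norm

$$
\|q\|_s^2=\sum_{k\in\mathbb Z^2}(1+|k|^2)^s|\hat q(k)|^2,
$$

normalized so that $\|1\|_s=1$. Let $X$ be the open subset of $(H^s)^4$ defined by $\rho,h>0$. A *solution* is a classical solution of (1) that is continuous in time with values in $X$.

Let $X_T\subset X$ be the set of data whose solution exists on $[0,T]$. We write $S_tg$ for the solution at time $t$ with datum $g$. By the classical local theory [7, 10, 12], every point of $X$ is the centre of a ball contained in some $X_T$.

**Theorem 1.** *Let $T>0$, and let $B\subset X_T$ have nonempty interior in $(H^s)^4$. Then the solution map*

$$
B\longrightarrow C([0,T];(H^s)^4),\qquad g\longmapsto (S_tg)_{0\le t\le T},
$$

*is not uniformly continuous. More precisely, none of the five maps $B\to C([0,T];H^s)$ that give $\rho$, $u$, $v$, $h$ and $p$ is uniformly continuous.*

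The first assertion is Theorem 1 of Keyfitz and Tığlay [8], where it is worded for "any bounded subset". That wording cannot be literal, since every map is uniformly continuous on a one-point set. Noncompactness would not suffice either: the solution map is an isometry on the stationary flows $(1,\phi(y),0,1)$ with $\|\phi\|_s\le1$. We therefore prove the theorem for all sets with interior. This includes balls with arbitrary centre and arbitrarily small radius.

### Previous proofs

The proof in [8] follows Himonas and Misiołek [4]. It uses the data

$$
g_{\omega,n}=\Big(\rho_0,\ \frac\omega n+\frac{\cos ny}{n^s},\ \frac\omega n+\frac{\cos nx}{n^s},\ h_0+\frac{\sin nx\,\sin ny}{n^{2s}}\Big), \tag{2}
$$

where $\omega=\pm1$ and $\rho_0,h_0>0$ are constants. It constructs approximate solutions and bounds their error in $H^\sigma$, $1<\sigma<s-1$, by symmetrization and commutator estimates. It then proves a bound above $H^s$ and interpolates. Holmes, Keyfitz and Tığlay [5] treat $\mathbb R^2$ in a similar way.

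The shortest earlier argument I know for a special case is in [8, §1.1]. The exact shear flows $(\rho_0,n^{-s}\cos(ny\mp t),\pm1/n,h_0)$ show nonuniformity around a constant state in a few lines. Their density and pressure are constant, which is why the authors set them aside and give the longer proof. Both constructions perturb a constant state, and neither reaches a general ball.

For the incompressible Euler equations on $\mathbb R^d$, failure on every ball was proved by Inci [6], using Lagrangian coordinates, and by Bourgain and Li [1], using localized Galilean boosts. Hao and Yang [3] recently proved such a result for incompressible free-boundary magnetohydrodynamics. I know of no earlier result on every ball for (1).

### What is new

It is well known that a small Galilean boost can reverse the phase of a high frequency; see [1, 9, 11, 13]. The work in such proofs lies in showing that a chosen high frequency survives the nonlinear evolution.

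We remove that step. We use the boost to show that uniform continuity would impose one rate of continuity under translations on all states reached at positive times. Since (1) can be solved backwards, every state in an open set is reached in this way. The uniform boundedness principle, in one of its classical uses, rules out such a rate.

This argument is the new contribution. It gives the conclusion on every ball and for each physical quantity. The whole proof is in Section 2. Section 3 contains two complements that are not needed for it.

## 2. Proof of Theorem 1

### Ingredients

The only result about (1) that we quote is the one that defines the solution map; see [7], [10, Ch. 2] and [12, Ch. 5].

**(E)** *For each $f\in X$ there is a solution $U$ on some interval $[-t_0,t_0]$, $t_0>0$, with $U(0)=f$. Two solutions on $[0,T]$ with the same datum coincide.*

Existence is usually stated for positive times. Negative times follow because $RU(-t)$ is a solution whenever $U(t)$ is, where $R(\rho,\mathbf u,h)=(\rho,-\mathbf u,h)$.

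Put $(\tau_aq)(x,y)=q(x-a,y)$ and $e=(0,1,0,0)$. If $U$ solves (1), then so does $\tau_{ct}U(t)+ce$ for every $c\in\mathbb R$. Indeed, the moving translation adds $-c\partial_x$ to $D$, and replacing $u$ by $u+c$ adds $c\partial_x$. By uniqueness,

$$
S_t(g+ce)=\tau_{ct}S_tg+ce. \tag{3}
$$

### The argument

Replacing $B$ by its interior, we may assume that $B$ is open. Suppose that the density depends uniformly continuously on the datum in $B$. Then there are positive numbers $\varepsilon_n\to0$, defined for all integers $n\ge n_0$, with the following property. If two data in $B$ are at distance at most $n^{-1/2}$, then at each time in $[0,T]$ the densities of their solutions are at distance at most $\varepsilon_n$ in $H^s$.

Take any $f\in B$, and let $q$ be its density. By (E), the solution through $f$ exists and stays in $B$ for a short time backwards. Hence $f=S_tg$ for some $g\in B$ and $t\in(0,T]$. Put $c_n=\pi/(nt)$. For large $n$ we have $c_n\le n^{-1/2}$ and $g+c_ne\in B$. By (3), the density of $S_t(g+c_ne)$ is $\tau_{\pi/n}q$. Therefore

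$$
\|\tau_{\pi/n}q-q\|_s\le\varepsilon_n\qquad\text{for all } n\ge n_1(f). \tag{4}
$$

Consider the bounded linear operators $L_n=\varepsilon_n^{-1}(\tau_{\pi/n}-I)$ on $H^s$, $n\ge n_0$. The functions $q$ with $\sup_n\|L_nq\|_s<\infty$ form a linear subspace. By (4), this subspace contains the densities of all elements of $B$. These form a nonempty open set, so the subspace is all of $H^s$. The uniform boundedness principle now gives $\sup_n\|L_n\|<\infty$. But

$$
L_n\cos nx=-\frac{2}{\varepsilon_n}\cos nx,
$$

so $\|L_n\|\ge2/\varepsilon_n\to\infty$. This contradiction proves the theorem for the density, and hence for the full solution map.

### The other quantities

For $v$ and $h$ the proof is identical. For $u$, formula (3) contributes an extra constant $c_n$, so we replace $\varepsilon_n$ by $\varepsilon_n+n^{-1/2}$ in (4) and in the definition of $L_n$.

For $p$, we need only check that the pressures of elements of $B$ form an open set. This holds because, for fixed positive $\rho\in H^s$, the map $h\mapsto\rho h$ is an isomorphism of the algebra $H^s$. ∎

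**Remark 1.** The uniform boundedness principle can be replaced by an explicit series. Choose a trigonometric polynomial $q_0$ in the open set of densities of $B$. Choose an infinite set $N$ of integers $n\ge n_0$ with $\sum_{n\in N}\varepsilon_n^2$ so small that

$$
q=q_0+\sum_{n\in N}\varepsilon_n\frac{\cos nx}{\|\cos nx\|_s}
$$

is still in that open set. The modes $(\pm n,0)$ alone give $\|\tau_{\pi/n}q-q\|_s\ge2\varepsilon_n$ for all large $n\in N$. This contradicts (4).

**Remark 2.** The equations entered only through (E) and (3). The same proof therefore applies on $\mathbb T^d$ for every $d\ge1$ and $s>d/2+1$, and to the isentropic system.

## 3. Two complements

### The sequences of Keyfitz and Tığlay

The proof in [8] also gives a lower bound of order $\sin t$ for the particular data (2). Galilean invariance recovers this as well, without approximate solutions. We use the standard uniform form of local existence [10, Ch. 2], [12, Ch. 5].

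**(U)** *Suppose a family of data is bounded in $(H^s)^4$ and takes values in a fixed compact subset of $G=\{\rho,h>0\}\subset\mathbb R^4$. Then the solutions exist on a common interval $[0,T]$. On that interval they are uniformly bounded in $(H^s)^4$ and take values in a fixed compact set $K\subset G$.*

**Proposition 2.** *The data (2) satisfy $\|g_{1,n}-g_{-1,n}\|_s\to0$, and there is $T>0$ such that*

$$
\liminf_{n\to\infty}\|S_tg_{1,n}-S_tg_{-1,n}\|_s\ge|\sin t|\qquad(0\le t\le T).
$$

*Proof.* The initial distance is $2\sqrt2/n$. Apply (U) to the data $g_{0,n}$ given by (2) with $\omega=0$ and $n$ large. Since $G$ is convex, we may take $K$ convex. Let $U(t)=S_tg_{0,n}$, and let $\bar U(t)\in K$ be its spatial mean. Below, $C$ is independent of $n$ and of $t\in[0,T]$.

By uniqueness, $U$ has period $2\pi/n$ in both $x$ and $y$. Its nonzero frequencies therefore have length at least $n$, and the $H^s$ bound gives

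$$
\|U-\bar U\|_{L^2}\le Cn^{-s},\qquad \|\nabla U\|_{L^2}\le Cn^{1-s}.
$$

Freeze the coefficients of the $v$-equation at $\bar U$. They are Lipschitz functions on $K$, so the Cauchy–Schwarz inequality gives

$$
v_t+\bar u\,v_x+\partial_y\Big(\bar v\,v+h+\frac{\bar h}{\bar\rho}\,\rho\Big)=F,
\qquad \|F(t)\|_{L^1}\le Cn^{1-2s}.
$$

Let $a_n(t)$ be the Fourier coefficient of $v(t)$ at $(n,0)$. The $y$-derivative does not contribute to this coefficient, so

$$
|a_n'+in\bar u\,a_n|\le Cn^{1-2s},\qquad a_n(0)=\tfrac12n^{-s}.
$$

The integrating factor has modulus one because $\bar u$ is real. Hence $n^s|a_n(t)|=\frac12+O(n^{1-s})$.

By (3) and its analogue in $y$, the solution $S_tg_{\omega,n}$ is the boost of $U$ with velocity $(\omega/n,\omega/n)$. This boost multiplies $a_n(t)$ by $e^{-i\omega t}$. Thus

$$
\|S_tg_{1,n}-S_tg_{-1,n}\|_s\ge n^s\,|e^{-it}-e^{it}|\,|a_n(t)|\longrightarrow|\sin t|.\qquad∎
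$$

### A fixed time, on every ball

Theorem 1 did not use continuous dependence on the data. If we allow it, reversibility gives the conclusion at each single time. We use it in the following standard form; see [7, Theorem III], and [2] for an account with real $s$.

**(C)** *For each $t>0$, the set $X_t$ is open and $S_t:X_t\to X$ is continuous.*

**Proposition 3.** *For each $t>0$, the map $S_t$ is not uniformly continuous on any open ball $B\subset X_t$.*

*Proof.* If $U$ is a solution on $[0,t]$, then so is $r\mapsto RU(t-r)$. Hence $RS_t$ maps $X_t$ to itself and is its own inverse. By (C) it is a homeomorphism of the open set $X_t$, so $S_t$ is an open map.

Let $B'$ be the concentric open ball of half the radius, and choose $f\in S_t(B')$. Put

$$
w_n=\Big(\frac{\cos nx}{\|\cos nx\|_s},0,0,0\Big),\qquad c_n=\frac{\pi}{nt}.
$$

Since $S_t(B')$ is open, there are $\delta>0$ and $g_n\in B'$ with $S_tg_n=f+\delta w_n$ for all $n$. For large $n$, the data $g_n$ and $g_n+c_ne$ both lie in $B$, and their distance is $c_n\to0$. By (3),

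$$
S_t(g_n+c_ne)-S_tg_n=-2\delta w_n+(\tau_{\pi/n}f-f)+c_ne.
$$

The last two terms tend to zero in $(H^s)^4$, so the norm of this difference tends to $2\delta>0$. ∎
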